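\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\qcoh}{\mathsf{QCoh}}
\newcommand{\Sym}{\mathrm{Sym}^{2}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\MAP}{\mathsf{MAP}}
\newcommand{\spec}{\mathrm{Spec}\,}
\newenvironment{pf}{\noindent\textbf{Proof.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textbf{Quadratic forms on derived mapping stacks \\ and derived intersections, by adjunction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give one short argument for both of Vezzosi's existence theorems for shifted quadratic forms, on derived mapping stacks and on derived fiber products. In each case the form is defined by an adjunction, and it is non-degenerate because a composite of three bijections is a bijection. No forms are glued, no base change theorem for perfect complexes is used, and no exact triangles are compared.
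\end{abstract}

\noindent \textbf{Keywords -} Derived stacks, shifted quadratic forms, transgression

\tableofcontents

\section*{Introduction}

Following the theory of \emph{shifted symplectic structures} of \cite{ptvv}, Vezzosi introduced \emph{shifted quadratic forms} on derived stacks and proved two existence theorems for them. The first says that an $n$-shifted form on $\TT_X[m]$ induces an $(n-d)$-shifted form on $\TT_{\MAP(Y,X)}[m]$, when $Y$ is oriented of degree $d$ (\cite[Thm.~4.1]{ve}). The second says that two maps $Y_i\to X$ with null-structures give an $(n-1)$-shifted form on $Y_1\times_XY_2$ (\cite[Thm.~4.7]{ve}). Both constructions preserve non-degeneracy. We reprove these statements in full as Theorems \ref{map} and \ref{lagr}.

The two proofs in \cite{ve} are unrelated, and each leaves some work to the reader. For mapping stacks a form is written down at every affine point. To get a global form, one still has to see that cohomology of perfect complexes on $Y$, with its cup product, commutes coherently with base change. For fiber products the form is a concatenation of paths, and its adjoint is placed in a morphism of exact triangles. One still has to check that the three squares of that morphism commute.

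Our argument needs neither verification. In both situations the derivative of the universal map is a globally defined morphism $\tau:pT\to E$, where $T$ is the new tangent complex, $E$ carries the given form $q$, and $p$ is a pull-back functor. We set $q'=\int q\circ\Sym\tau$. Then $v\mapsto q'(-,v)$ is, by its very formula, a composite of three maps of sets:
$$v\ \longmapsto\ \tau v\ \longmapsto\ q(-,\tau v)\ \longmapsto\ \int q(\tau-,\tau v).$$
The first is bijective by the universal property of the new stack, the second by the non-degeneracy hypotheses, and the third by duality on the source. For a fiber product the source is the interval $1\to0\leftarrow2$. Duality on it is just the fact that cartesian squares of complexes are cocartesian.\\

\noindent \textbf{Related approaches.} The formula for $q'$ is the usual AKSZ transgression. In \cite[\S 2.1]{ptvv} it is constructed on de Rham complexes, which we do not need. The detailed treatment in \cite{chs} proves much more than we do, and relies on base change and the projection formula (see e.g.\ \cite[Prop.~B.10.21]{chs}); a recent exposition is \cite{caro}. The idea that a lagrangian intersection is a variant of a mapping stack is due to Calaque, who sketches it by means of pointed loops (\cite[\S 2.1.2]{ca}). Our Lemma \ref{three} is an elementary version of the push-forward of dualities studied by Calm\`es and Hornbostel (\cite{caho}). The use of diagrams over a triangulated interval comes from Ranicki's algebraic surgery (\cite{ra}; see also \cite[\S 2.2]{nine}). We use none of the theorems of these works. What we claim is only the resulting common proof.\\

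\noindent \textbf{Leftovers.} For Theorem \ref{map} taken alone, the saving lies in the construction of the form: the check at a point rests on the same three facts as in \cite{ptvv} and \cite{ve}. The larger saving is that Theorem \ref{lagr} no longer needs a mechanism of its own. We do not discuss closedness data, Clifford algebras, or the trace forms of \cite[Prop.~4.2]{ve}.\\

\noindent \textbf{Notations and conventions.}
\begin{itemize}
\item $k$ is a commutative ring and $A$, $B$ are simplicial commutative $k$-algebras. Stacks are derived stacks over $k$, all functors and limits are derived, and $Y_A:=Y\times\spec A$.
\item $\Map(-,-)$ is a mapping space and $[-,-]$ is its set of components. $\MAP(-,-)$ is a mapping stack.
\item $\qcoh(S)$ is the $\infty$-category of quasi-coherent complexes on $S$. The functor $\qcoh$ sends colimits of stacks to limits.
\item $\Sym E$ denotes the homotopy coinvariants of $\Sigma_2$ on $E\otimes E$. This is the functor of \cite{ve} when $2$ is invertible, as is required there. We make no other use of that assumption.
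\item \emph{lfp} means Artin and locally of finite presentation. Such a stack $X$ has a perfect cotangent complex $\LL_X$, with dual $\TT_X$. Its defining property (\cite[\S 1.4.1]{hagII}) is that, for a connective $B$-module $P$, the extensions of $g:\spec B\to X$ to $\spec(B\oplus P)$ form the space $\Map(g^*\LL_X,P)$. In particular, the tangent complex of a fiber product is the fiber product of the pulled-back tangent complexes.
\end{itemize}

\section{Derived quadratic complexes and transgression}

We first recall the definitions of \cite[\S 3]{ve}.

\begin{df}\label{forms} Let $S$ be a stack, $f:Y\to X$ a map of lfp stacks, and $n\in\mathbb{Z}$.
\begin{itemize}
\item An \emph{$n$-shifted quadratic form} on $E\in\qcoh(S)$ is a map $q:\Sym E\to\OO_S[n]$. It is \emph{non-degenerate} if its adjoint $q^\flat:E\to E^\vee[n]$ is an equivalence.
\item Given such a form $q$ on $\TT_X$, a \emph{null-structure} on $f$ is a null-homotopy $\gamma$ of $\Sym\TT_Y\to\Sym f^*\TT_X\to\OO_Y[n]$.
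\item Let $\TT_f$ be the fiber of $\TT_Y\to f^*\TT_X$. The pairing $\TT_f\otimes\TT_Y\to\OO_Y[n]$ induced by $q$ has two null-homotopies, one from $\gamma$ and one from the null-homotopy of $\TT_f\to f^*\TT_X$. They form a loop, i.e.\ a map $\theta_\gamma:\TT_f\otimes\TT_Y\to\OO_Y[n-1]$. We call $\gamma$ \emph{non-degenerate} if the adjoint $\TT_f\to\LL_Y[n-1]$ is an equivalence.
\end{itemize}
\end{df}

For a pairing of perfect complexes, the two adjoints are shifted duals of each other and commute with pull-back. So non-degeneracy can be tested on either adjoint, is preserved by pull-back, and can be checked at the affine points of the base.

Now let $p:\qcoh(S)\to\mathsf{D}$ be a colimit-preserving symmetric monoidal functor to a stable, presentably symmetric monoidal $\infty$-category. Thus $p$ commutes with $\Sym$. Fix $W\in\mathsf{D}$ and $r\in\mathbb{Z}$. For maps $q:\Sym E\to W$, $a:G\to E$ and $b:G'\to E$, we write $q(a,b)$ for the composite $G\otimes G'\to E\otimes E\to\Sym E\to W$.

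\begin{df}\label{trans} An \emph{integral} is a family of maps of sets
$$\int:[pF,W]\longrightarrow[F,\OO_S[r]],$$
natural in $F\in\qcoh(S)$. The \emph{transgression} of $q:\Sym E\to W$ along a map $\tau:pT\to E$ is the $r$-shifted quadratic form on $T$ given by
$$q':=\int q\circ\Sym\tau .$$
\end{df}

\begin{lem}\label{three} The form $q'$ is non-degenerate if the following maps are bijective for all $F\in\qcoh(S)$:
$$\begin{array}{lll}
\mathrm{(a)}& [F,T]\longrightarrow[pF,E], & v\longmapsto\tau\circ pv;\\[3pt]
\mathrm{(b)}& [pF,E]\longrightarrow[E\otimes pF,W], & s\longmapsto q(1_E,s);\\[3pt]
\mathrm{(c)}& [E\otimes pF,W]\longrightarrow[T\otimes F,\OO_S[r]],\quad & \varphi\longmapsto\int\varphi\circ(\tau\otimes1).
\end{array}$$
If $S$ is affine, it suffices to take $F=\OO_S[j]$, $j\in\mathbb{Z}$.
\end{lem}

\begin{pf} The composite sends $v$ to $\int q(\tau,\tau\circ pv)$, which is $q'(1_T,v)$ by naturality of $\int$. So it is the map $[F,T]\to[F,T^\vee[r]]$ induced by $(q')^\flat$, and the Yoneda lemma applies. If $S$ is affine, the shifts of $\OO_S$ already detect equivalences.
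\end{pf}

\section{Two integrals}

\subsection{Integration over an oriented stack}\label{stack}

Write $\Gamma$ for global sections on $Y_A$, and $H$ for the complex of global sections of $\OO_Y$. A stack $Y$ is \emph{$\OO$-compact} (\cite[Def.~2.1]{ptvv}) if, for all $A$, the object $\OO_{Y_A}$ is compact and $\Gamma$ preserves perfect complexes. Global sections on $Y$ then commute with colimits, hence with $-\otimes_kA$, and so
\begin{equation}\label{kun}
H\otimes_kA\simeq\Gamma(\OO_{Y_A}).
\end{equation}
This is the only consequence of $\OO$-compactness that we use, and it is already needed to define orientations.

By (\ref{kun}), a map $\eta:H\to k[-d]$ induces maps $\eta_A:\Gamma(\OO_{Y_A})\to A[-d]$. It is an \emph{$\OO$-orientation of degree $d$} (\cite[Def.~2.4]{ptvv}) if the resulting map $\Gamma(G^\vee)\to\Gamma(G)^\vee[-d]$ is an equivalence for all $A$ and all perfect $G$ on $Y_A$. On cohomology in degree $n$, this says that
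\begin{equation}\label{or}
[G,\OO_{Y_A}[n]]\longrightarrow[\Gamma G,A[n-d]],\qquad\varphi\longmapsto\eta_A[n]\circ\Gamma(\varphi)
\end{equation}
is bijective.

For a stack $S$, let $p:\qcoh(S)\to\qcoh(Y\times S)$ be the pull-back, and put $W=\OO_{Y\times S}[n]$. The counit $H\otimes\OO_Y\to\OO_Y$ gives a map $\varepsilon:p(H\otimes\OO_S[n])\to W$. The map
$$\Map(F,H\otimes\OO_S[n])\longrightarrow\Map(pF,W),\qquad\psi\longmapsto\varepsilon\circ p\psi$$
is an equivalence. Indeed, for affine $S$ it is the adjunction $p\dashv\Gamma$, by (\ref{kun}). In general it is the limit of these equivalences over all $\spec A\to S$, because $S$ is the colimit of the $\spec A$ and $Y\times S$ is the colimit of the $Y_A$. We may therefore define an integral, with $r=n-d$, by
$$\int\varepsilon\circ p\psi\ :=\ (\eta\otimes1)\circ\psi .$$
This formula is preserved by precomposition and by pull-back. Hence $\int$ is natural in $F$ and commutes with pull-back along any $S'\to S$. If $S=\spec A$ and $\tau:p\Gamma G\to G$ is the counit, the adjoint of $\varphi\circ\tau$ is $\Gamma(\varphi)$. Thus (\ref{or}) is the map $\varphi\mapsto\int\varphi\circ\tau$.

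\subsection{Integration over an interval}\label{interval}

Let $\mathsf{D}$ be the $\infty$-category of diagrams $G=(G_1\to G_0\leftarrow G_2)$ in $\qcoh(S)$, with the termwise tensor product. The constant diagram functor $p$ has right adjoint $\lim G=G_1\times_{G_0}G_2$. Put
$$N=\OO_S[n],\qquad W=(0\to N\leftarrow0),\qquad\text{so that}\quad\lim W=N[-1].$$
Our integral, with $r=n-1$, is the adjunction bijection $[pF,W]\simeq[F,N[-1]]$. Concretely, a map $pF\to W$ is a map $F\to N$ with two null-homotopies, and its integral is the loop they form.

\begin{lem}\label{dual} For every $G\in\mathsf{D}$, the map $\lim:\Map(G,W)\to\Map(\lim G,N[-1])$ is an equivalence.
\end{lem}

\begin{pf} Complete $G$ and $W$ to cartesian squares, so that a map $G\to W$ is the same as a map of squares. By stability the squares are also cocartesian. A map between them is therefore the same as a map
$$(G_1\leftarrow\lim G\to G_2)\longrightarrow(0\leftarrow N[-1]\to0).$$
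Since $0$ is terminal, this is just a map $\lim G\to N[-1]$.
\end{pf}

The case $G_2=0$ says that passing to fibers identifies maps of arrows $(G_1\to G_0)\to(0\to N)$ with maps $\mathrm{fib}(G_1\to G_0)\to N[-1]$.

\section{Existence theorems}

\begin{thm}\label{map} Let $X$ be an lfp stack, $m,n\in\mathbb{Z}$, and $q$ an $n$-shifted quadratic form on $\TT_X[m]$. Let $Y$ be $\OO$-compact, with an $\OO$-orientation $\eta$ of degree $d$, and assume that $M=\MAP(Y,X)$ is lfp. Then $\TT_M[m]$ carries a canonical $(n-d)$-shifted quadratic form $q'$, which is non-degenerate whenever $q$ is.
\end{thm}

\begin{pf} Use the integral of \S\ref{stack} with $S=M$, and let $e:Y\times M\to X$ be the evaluation. The derivative of $(\mathrm{pr}_Y,e):Y\times M\to Y\times X$ relative to $Y$, shifted by $m$, is a map $\tau:p\TT_M[m]\to e^*\TT_X[m]$. Define $q'$ to be the transgression of $e^*q$ along $\tau$.

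Suppose that $q$ is non-degenerate. Let $x:\spec A\to M$ be a point, corresponding to $f:Y_A\to X$, and put $T=x^*\TT_M[m]$ and $E=f^*\TT_X[m]$. Since $\int$ commutes with pull-back, $x^*q'$ is the transgression of $f^*q$ along the pulled-back map $\tau:pT\to E$. It is enough to check the conditions of Lemma \ref{three} over $\spec A$, for $F=A[j]$.

(a) Let $i\geq0$. By definition of $M$, the rule $\tilde x\mapsto e\circ(1_Y\times\tilde x)$ identifies extensions of $x$ to $\spec(A\oplus A[i])$ with extensions of $f$ to $Y_{A\oplus A[i]}$. In other words, the derivative of $e$ induces an equivalence
$$\Map(x^*\LL_M,A[i])\simeq\Map(f^*\LL_X,\OO_{Y_A}[i]).$$
(For the right hand side, apply the defining property of $\LL_X$ on $\spec(B\otimes A)$ and take the limit over $\spec B\to Y$.) So $x^*\TT_M\to\Gamma(f^*\TT_X)$ is bijective on cohomology in degrees $\leq i$. As $i$ is arbitrary, $\tau$ is identified with the counit $p\Gamma E\to E$, and (a) is the adjunction bijection.

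(b) is bijective because $f^*q$ is non-degenerate.

(c) is the bijection (\ref{or}) for $G=E[j]$, because $\tau$ is the counit.
\end{pf}

\begin{thm}\label{lagr} Let $f_i:Y_i\to X$, $i=1,2$, be maps of lfp stacks, $q$ an $n$-shifted quadratic form on $\TT_X$, and $\gamma_i$ a null-structure on $f_i$. Then the tangent complex of $Z=Y_1\times_XY_2$ carries a canonical $(n-1)$-shifted quadratic form $q'$, which is non-degenerate whenever $q$, $\gamma_1$ and $\gamma_2$ are.
\end{thm}

\begin{pf} Use the integral of \S\ref{interval} with $S=Z$. Let $E=(E_1\to E_0\leftarrow E_2)$ consist of the pull-backs to $Z$ of $\TT_{Y_1}$, $\TT_X$ and $\TT_{Y_2}$. Then $T:=\TT_Z$ is $\lim E$; let $\tau:pT\to E$ be the counit. The pull-backs of $\gamma_1$ and $\gamma_2$ fill the two squares of
$$\xymatrix{\Sym E_1\ar[r]\ar[d]&\Sym E_0\ar[d]^-{q}&\Sym E_2\ar[l]\ar[d]\\ 0\ar[r]&N&0.\ar[l]}$$
This diagram is a map $\mathbf{q}:\Sym E\to W$. Define $q'$ to be its transgression along $\tau$.

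Suppose that $q$, $\gamma_1$ and $\gamma_2$ are non-degenerate. We check the conditions of Lemma \ref{three} for an arbitrary $F$.

(a) is the adjunction bijection.

(b) A map of diagrams is a pair of maps of arrows, together with an identification at the vertex $0$. So $\Map(pF,E)\to\Map(E\otimes pF,W)$ is the fiber product of the corresponding maps for the two arrows $i\to0$, over the one for the vertex $0$. It suffices to see that these three maps are equivalences. At the vertex we have $\Map(F,E_0)\to\Map(E_0\otimes F,N)$, an equivalence because $q$ is non-degenerate. On the arrow $i\to0$, the case $G_2=0$ of Lemma \ref{dual} turns our map into
$$\Map(F,E_i)\longrightarrow\Map(K_i\otimes F,N[-1]),\qquad K_i:=\mathrm{fib}(E_i\to E_0)=\TT_{f_i}|_Z .$$
The image of $s$ is the map induced on fibers by $\mathbf{q}(1,s)$. That is the loop formed by $\gamma_i$ and the null-homotopy of $K_i\to E_0$, which is $\theta_{\gamma_i}\circ(1\otimes s)$ by Definition \ref{forms}. So we have an equivalence because $\gamma_i$ is non-degenerate.

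(c) Since $-\otimes F$ is exact, $\tau\otimes1$ exhibits $T\otimes F$ as the limit of $E\otimes pF$. Hence (c) is the map $\varphi\mapsto\lim\varphi$, which is bijective by Lemma \ref{dual}.
\end{pf}

\begin{rmk}\emph{These are the forms constructed in \cite{ve}. In Theorem \ref{map}, the adjoint of $f^*q\circ\Sym\tau$ is the cup product $\Sym\Gamma E\to\Gamma\Sym E$ followed by $\Gamma(f^*q)$. Composing with $\eta_A[n]$ gives $x^*q'$, and this is the pointwise formula of \cite[Thm.~4.1]{ve}. In Theorem \ref{lagr}, $q'$ is the loop formed by the two null-homotopies $\gamma_1$ and $\gamma_2$ of the restriction of $q$ to $\TT_Z$. With the same choice of direction, this is the loop of \cite[Thm.~4.7]{ve}. The applications in \cite[Cor.~4.4 and 4.6]{ve} therefore follow unchanged.}
\end{rmk}

\end{document}
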